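# Spin Systems That Preserve Conditional Association

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liggett (2006) gave sufficient conditions for a spin system to preserve the downward FKG property, and for it to preserve downward conditional association (DCA). He left open whether these two properties differ, and which systems preserve the first. We show that the properties coincide if and only if there are at most four sites. We then prove that a spin system on an infinite set preserves downward FKG if and only if its death rates are constant and its birth rates are additive. It preserves DCA if and only if its death rates are constant and its birth rates are increasing and submodular. Up to an explicit correction to the death rates, the same holds on a finite set when each birth rate ignores at least four, respectively two, other sites. The numbers four and two are best possible.

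## 1. Introduction

This paper is about continuous time dynamics that preserve conditional forms of positive correlation. Let $S$ be a finite or countable set. We identify $\eta\in\{0,1\}^S$ with its set of occupied sites, and write $\eta+x=\eta\cup\{x\}$, $\eta-x=\eta\setminus\{x\}$ and $\mu(f)=\int f\,d\mu$.

For finite $S$, a probability measure $\mu$ is *associated* if $\mu(fg)\ge\mu(f)\mu(g)$ for all increasing $f$ and $g$. By the FKG theorem, this follows from the *lattice condition*
$$\mu(\eta\cup\zeta)\mu(\eta\cap\zeta)\ge\mu(\eta)\mu(\zeta)\quad\text{for all }\eta,\zeta.\tag{1.1}$$
The measure is *downward FKG* if $\mu_A=\mu(\cdot\mid\eta\subset A)$ is associated whenever it is defined. It is *downward conditionally associated* (DCA) if $h\mu/\mu(h)$ is associated for every strictly positive decreasing function $h$ that satisfies (1.1). Liggett (2006) introduced the last property and observed that
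$$\text{lattice condition}\ \Rightarrow\ \text{DCA}\ \Rightarrow\ \text{downward FKG}\ \Rightarrow\ \text{association}.\tag{1.2}$$
For infinite $S$, a measure has one of these properties if all its finite projections do.

A *spin system* has generator
$$\mathcal Lf(\eta)=\sum_{x\notin\eta}\beta(x,\eta)[f(\eta+x)-f(\eta)]+\sum_{x\in\eta}\delta(x,\eta)[f(\eta-x)-f(\eta)],$$
where the birth and death rates $\beta(x,\eta)$ and $\delta(x,\eta)$ do not depend on $\eta(x)$. When $S$ is infinite we make the usual assumptions for its construction: the rates are continuous and uniformly bounded, and
$$\sup_x\sum_y\sup_\eta\big(|\beta(x,\eta+y)-\beta(x,\eta)|+|\delta(x,\eta+y)-\delta(x,\eta)|\big)<\infty.\tag{1.3}$$
Write $S(t)$ for the semigroup. The system *preserves* a property if $\mu S(t)$ has it for all $t\ge0$ whenever $\mu$ does. It is *attractive* if the birth rates are increasing and the death rates are decreasing.

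**Theorem 1.4** (Harris (1977)). *An attractive spin system preserves association.*

Van den Berg, Häggström and Kahn (2006) proved that the contact process has downward FKG distributions. Liggett and Steif (2006) used this to obtain domination of product measures. To state the general result in this direction, call $\phi$ *submodular* if $\phi(\eta\cup\zeta)+\phi(\eta\cap\zeta)\le\phi(\eta)+\phi(\zeta)$ for all $\eta,\zeta$. Call it *additive* if
$$\phi(\eta)=\phi(\emptyset)+\sum_Tc(T)1_{\{\eta\cap T\ne\emptyset\}}\tag{1.5}$$
with $c(T)\ge0$, the sum being over finite nonempty $T\subset S$. Additive functions are increasing and submodular.

**Theorem 1.6** (Liggett (2006), Theorems 1.8(a) and 1.13(a)). *Let $S$ be finite, and let each $\delta(x,\cdot)$ be constant.*

*(a) If the birth rates are additive and vanish at $\emptyset$, the system preserves downward FKG.*

*(b) If the birth rates are increasing and submodular, the system preserves DCA.*

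Liggett also proved partial converses. Preservation of either property forces each death rate to be constant on nonempty configurations. If all rates vanish except one birth rate, it forces that rate to be increasing and submodular. He pointed out the gap between submodularity and additivity in the downward FKG case. He also proved that the middle implication in (1.2) is an equivalence on three sites, and left the case of larger $S$ open. We know of no later progress on either question. Our first result answers the second one.

**Theorem 1.7.** *If $|S|\le4$, every downward FKG measure is DCA. If $|S|\ge5$, there is a downward FKG measure that is not DCA.*

For the first question, say that a site $w\ne x$ is *idle* for $\beta(x,\cdot)$ if this function does not depend on $\eta(w)$. The relevant condition on the death rates is
$$\delta(x,\eta)=d(x)+e(x)1_{\{\eta\subset\{x\}\}},\qquad d(x),e(x)\ge0.\tag{1.8}$$
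When $S$ is infinite, continuity forces $e\equiv0$, so (1.8) says that each death rate is constant.

**Theorem 1.9.** *Suppose that $S$ is infinite, or that every birth rate has at least four idle sites. The spin system preserves downward FKG if and only if (1.8) holds and the birth rates are additive.*

**Theorem 1.10.** *Suppose that $S$ is infinite, or that every birth rate has at least two idle sites. The following are equivalent.*

*(a) The spin system preserves DCA.*

*(b) $\mu S(t)$ is downward FKG for all $t$ whenever $\mu$ satisfies the lattice condition.*

*(c) Condition (1.8) holds, and the birth rates are increasing and submodular.*

No rates are assumed to vanish in these theorems. In particular, it is the sufficient condition of additivity that gives the right answer for downward FKG.

Both theorems apply to nearest neighbor systems on finite graphs of maximal degree at most $|S|-5$. They also apply to any finite system to which four sites with zero rates have been adjoined. For an example on $\mathbb Z^d$ with $d\ge2$, take deaths at rate 1 and births at rate $\min(k,2)$, where $k$ is the number of occupied neighbors. This system preserves DCA but not downward FKG.

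One would like to remove the hypothesis on idle sites for finite $S$. It cannot even be weakened by one site.

**Theorem 1.11.** *(a) There is a spin system on four sites, with an idle site for every birth rate, that preserves both DCA and downward FKG, although one birth rate is not submodular.*

*(b) There is a spin system on seven sites, with at least three idle sites for every birth rate, that preserves downward FKG, although one birth rate is not additive.*

The reason is that, when few sites are idle, the rates at different sites can compensate for each other. On three sites the compensation can be computed exactly, and the resulting condition is not linear in the rates.

**Proposition 1.12.** *Let $|S|=3$ and $b(x,y)=\beta(x,\{y\})-\beta(x,\emptyset)$. The system preserves downward FKG (equivalently, DCA) if and only if the birth rates are increasing, (1.8) holds, and for every labeling $S=\{x,y,u\}$,*
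$$\begin{aligned}&\beta(u,\{x,y\})-\beta(u,\{x\})-\beta(u,\{y\})+\beta(u,\emptyset)\\&\qquad\le\Big(\sqrt{b(x,y)}+\sqrt{e(x)}\Big)^2+\Big(\sqrt{b(y,x)}+\sqrt{e(y)}\Big)^2.\end{aligned}\tag{1.13}$$

We do not have an explicit characterization for larger finite systems with too few idle sites.

Section 2 contains the tools used throughout. Theorem 1.7 is proved in Sections 3 and 6, Theorem 1.10 in Section 4, and Theorem 1.9 in Section 5. The last two results are proved in Section 7. The method of differentiating a vanishing covariance at $t=0$ is taken from Liggett (2006).

We end the introduction with four elementary facts. A finite measure is said to have a property if it is zero or its normalization has the property.

1. Increasing functions of independent associated families are associated (Esary, Proschan and Walkup (1967)).
2. The downward FKG and DCA classes are closed under limits and projections.
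3. If two spin systems on a finite set preserve a closed class, then so does the system whose rates are the sums of theirs. This is Proposition 1.14 of Liggett (2006), a consequence of the Trotter product formula.
4. Adding a multiple of the point mass $\delta_\emptyset$ preserves association, and hence also downward FKG and DCA. Indeed, one may assume $f(\emptyset)=g(\emptyset)=0$, and then adding $\epsilon\delta_\emptyset$ increases $m(1)m(fg)-m(f)m(g)$ by $\epsilon m(fg)\ge0$.

By Facts 2 and 4, Theorem 1.6 also applies to measures for which some conditioning events are null.

## 2. Uncorrelated increasing events

Let $H$ be an indicator function, and put $D(m)=m(H)m(Hfg)-m(Hf)m(Hg)$. Suppose that $m(H)>0$ and $D(m)=0$. Write
$$p=\frac{m(Hf)}{m(H)},\qquad q=\frac{m(Hg)}{m(H)},\qquad\bar f=f-p,\qquad\bar g=g-q.$$
The product rule shows that the derivative of $D$ at $m$, in the direction of a signed measure $v$, is
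$$m(H)\,v(H\bar f\bar g).\tag{2.1}$$
A nonnegative function that vanishes at $t=0$ has a nonnegative right derivative there. This gives the following test.

**Lemma 2.2.** *Let $H,f,g$ depend on finitely many sites, with $f,g$ increasing, $\mu(H)>0$ and $D(\mu)=0$. If $\mu S(t)$ conditioned on $H=1$ is associated for all $t$, then $\mu(\mathcal L(H\bar f\bar g))\ge0$.*

In the rest of this section $S$ is finite. Two simple systems are not covered by Theorem 1.6.

**Lemma 2.3.** *(a) If the only nonzero rate is $\beta(u,\cdot)\equiv1$, then downward FKG is preserved.*

*(b) If the only nonzero rate is $\delta(u,\eta)=1_{\{\eta\subset\{u\}\}}$, then both downward FKG and DCA are preserved.*

*Proof.* (a) If $u\notin A$, the evolution multiplies the restriction of $\mu$ to $\{\eta\subset A\}$ by $e^{-t}$. If $u\in A$, it commutes with this restriction, and Theorem 1.4 applies.

(b) The evolution moves a fraction $1-e^{-t}$ of the mass at $\{u\}$ to $\emptyset$. So for decreasing $h\ge0$,
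$$h\cdot(\mu S(t))=(h\mu)S(t)+(1-e^{-t})\,\mu(\{u\})\,[h(\emptyset)-h(\{u\})]\,\delta_\emptyset .$$
If $h\mu$ is associated, then so is the right side, by Theorem 1.4 and Fact 4. Take $h=1_{\{\eta\subset A\}}$ for downward FKG, and $h$ as in the definition for DCA. ∎

Let $\mu$ be strictly positive. A *critical pair* for $\mu$ is a pair $F,G$ of increasing events that are independent and have probabilities $p,q\in(0,1)$. Let $f,g$ be their indicators, and let $\rho_{ab}=\mu(\cdot\mid f=a,\,g=b)$. Put
$$\nu=\rho_{00}+\rho_{11}-\rho_{10}-\rho_{01},\qquad\kappa=p(1-p)q(1-q).$$
Independence gives
$$\bar f\bar g\,\mu=\kappa\nu.\tag{2.4}$$

**Lemma 2.5.** *Let $F,G$ be critical for a strictly positive downward FKG measure $\mu$.*

*(a) In the stochastic order, $\rho_{00}\le\rho_{10}\le\rho_{11}$ and $\rho_{00}\le\rho_{01}\le\rho_{11}$.*

*(b) $\nu(\phi)\le0$ for every additive $\phi$.*

*Proof.* If $0\le k\le1$ is increasing, so are $gk$ and $g+(1-g)k$. Their covariances with $f$ are
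$$p(1-p)q\,[\rho_{11}(k)-\rho_{01}(k)]\quad\text{and}\quad p(1-p)(1-q)\,[\rho_{10}(k)-\rho_{00}(k)].$$
Both are nonnegative. Together with the same argument for $f$ and $g$ exchanged, this proves (a).

For (b), write
$$\mu_A(\bar f\bar g)=\operatorname{cov}_{\mu_A}(f,g)+(\mu_A(f)-p)(\mu_A(g)-q).$$
The covariance is nonnegative. Both factors in the last term are nonpositive, because $\mu$ is associated and $\{\eta\subset A\}$ is decreasing. By (2.4), $\nu\{\eta\subset A\}\ge0$ for all $A$. Since $\nu$ has total mass zero, $\nu\{\eta\cap T\neq\emptyset\}\le0$ for all $T$. ∎

We will write $O,P,Q,R$ for random configurations with laws $\rho_{00},\rho_{10},\rho_{01},\rho_{11}$. By (a) and Strassen's theorem, they can be coupled so that $O\subset P\cap Q$. They can also be coupled so that $P\cup Q\subset R$.

The next lemma is a converse to Lemma 2.2. Its proof is the usual first contact argument for invariant sets of differential equations.

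**Lemma 2.6.** *Let $M$ be a matrix indexed by configurations, with nonnegative off-diagonal entries. Suppose that*
$$\mu\big(M(H\bar f\bar g)\big)\ge0\tag{2.7}$$
*whenever $\mu$ is strictly positive and downward FKG, $H=1_{\{\eta\subset A\}}$ for some $A\subset S$, and $F,G$ is critical for $\mu_A$, viewed as a measure on $\{0,1\}^A$. Then $\mu e^{tM}$ is downward FKG whenever $\mu$ is.*

*Proof.* We may assume that $\mu$ is strictly positive. Otherwise, approximate it by adding a small mass at $\emptyset$ and then running constant births at all sites for a short time. This is allowed by Facts 2–4 and Lemma 2.3(a).

A measure $m$ is downward FKG if and only if $D(m)\ge0$ for the finitely many triples $(A,F,G)$ in which $F,G$ are nontrivial increasing events in $\{0,1\}^A$. Solve
$$m_t'=m_tM+\epsilon\delta_\emptyset,\qquad m_0=\mu+\epsilon\delta_\emptyset.$$
Every $m_t$ is strictly positive, and $D(m_0)=D(\mu)+\epsilon\mu(Hfg)>0$ for every triple.

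Suppose that there is a first time $\tau$ at which some $D(m_\tau)$ vanishes. Then $m_\tau$ is downward FKG, and the derivative of that $D(m_t)$ at $\tau$ is nonpositive. But by (2.1) and (2.7), this derivative is at least $m_\tau(H)\,\epsilon pq>0$. So there is no such time. Now let $\epsilon\downarrow0$. ∎

## 3. A downward FKG measure that is not DCA

The following construction is used for both Theorem 1.7 and Theorem 1.9. Fix a finite nonempty set $T$ and $0<s<1$. Define three families of subsets of $T$:

- $\mathcal C_0$ is empty;
- $\mathcal C_1$ consists of the subsets of odd size;
- $\mathcal C_2$ consists of all nonempty subsets.

Mark each nonempty subset of $T$ independently with probability $s$. Let $\xi_1,\xi_2$ be fair $\{0,1\}$-valued coins, independent of each other and of the marks. Let $Z$ be the union of the marked members of $\mathcal C_{\xi_1+\xi_2}$.

Given $\xi=(\xi_1,\xi_2)$, the set $Z$ is Poisson representable in the sense of Forsström, Gantert and Steif (2024), who show that such sets are downward FKG. We need this property for a mixture.

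**Lemma 3.1.** *The law of $(\xi_1,\xi_2,Z)$, as a measure on $\{0,1\}^2\times\{0,1\}^T$, is downward FKG.*

*Proof.* Condition on $Z\subset A$, where $A\subset T$. Given $\xi$, this event involves only the marks of sets that are not contained in $A$. So the marks of the subsets of $A$ remain independent of each other and of $\xi$. The new weight of $\xi=(a,b)$ is proportional to $(1-s)^{n_{a+b}}$, where $n_k$ is the number of members of $\mathcal C_k$ not contained in $A$.

We have $n_0=0$. If $A\neq\emptyset$, then $n_2=2^{|T|}-2^{|A|}=2n_1$. If $A=\emptyset$, then $n_2=2n_1-1$. In both cases $n_0+n_2\le2n_1$, so the new law of $\xi$ satisfies (1.1). It is therefore associated, and remains so if we also condition on either or both of $\xi_1=0$ and $\xi_2=0$.

Since $\mathcal C_0\subset\mathcal C_1\subset\mathcal C_2$, the triple is an increasing function of $\xi$ and the marks of the subsets of $A$. Fact 1 completes the proof. ∎

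Let $\sigma_k$ be the law of $Z$ given $\xi_1+\xi_2=k$. For any function $\psi$, as $s\downarrow0$,
$$\sigma_k(\psi)=\psi(\emptyset)+s\sum_{C\in\mathcal C_k}[\psi(C)-\psi(\emptyset)]+O(s^2).$$
Since $\sum_{C\subset T}(-1)^{|C|}=0$, it follows that
$$\sigma_0(\psi)-2\sigma_1(\psi)+\sigma_2(\psi)=s\sum_{C\subset T}(-1)^{|C|}\psi(C)+O(s^2).\tag{3.2}$$

*Proof of Theorem 1.7 for $|S|\ge5$.* Take $|T|=3$, and let $h=9,6,4,4$ according as $|Z|=0,1,2,3$. This sequence is decreasing and log-convex, so $h$ is decreasing and satisfies (1.1). After the measure in Lemma 3.1 is weighted by $h$, the covariance of $\xi_1$ and $\xi_2$ has the sign of
$$\sigma_0(h)\sigma_2(h)-\sigma_1(h)^2=9s\,(9-18+12-4)+O(s^2)=-9s+O(s^2).$$
So for small $s$, this measure on five sites is not DCA. Any further sites can be left vacant. ∎

**Remark.** The example works because, in three or more variables, a decreasing supermodular function need not be a constant plus a nonnegative combination of the functions $1_{\{\eta\subset A\}}$. A similar phenomenon separates the orthant and supermodular orders; see Müller and Scarsini (2000).

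## 4. Preservation of the DCA property

From now until the end of Section 5, $S$ may be infinite. The initial measures in this section are products, over disjoint blocks of sites, of measures supported on chains. Such measures satisfy (1.1).

For finite $S$, the first result follows from Propositions 2.1 and 3.5 of Liggett (2006). We adapt his argument so that it covers infinite $S$ as well.

**Proposition 4.1.** *If statement (b) of Theorem 1.10 holds, then the system is attractive and satisfies (1.8). No idle sites are needed.*

*Proof.* Take $x\ne y$ and a configuration $\gamma$ with $y\notin\gamma$. Let $\mu$ be uniform on $\{\gamma,\gamma+y\}$. Apply Lemma 2.2 with $H=1$, $f=\eta(x)$ and $g=\eta(y)$. Since $\bar f=0$ on the support of $\mu$, only flips at $x$ contribute. We obtain $\beta(x,\gamma+y)\ge\beta(x,\gamma)$ if $x\notin\gamma$, and $\delta(x,\gamma+y)\le\delta(x,\gamma)$ if $x\in\gamma$. By continuity, the system is attractive.

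Next take distinct $x,y,u$, none of them in $\gamma$. Let $\eta(x)$ be a fair coin. Independently, let $(\eta(y),\eta(u))$ equal $(0,0),(1,0),(1,1)$ with probabilities $\epsilon,\epsilon,1-2\epsilon$. Let $\eta=\gamma$ elsewhere.

Apply Lemma 2.2 with $H=1-\eta(u)$, $f=\eta(x)$ and $g=\eta(y)$, so that $p=q=\frac12$. In the limit $\epsilon\downarrow0$ only the death at $u$ contributes, and we get
$$\tfrac18\big[\delta(u,\gamma+y+x)-\delta(u,\gamma+y)\big]\ge0.$$
Attractiveness forces equality. Adding sites one at a time and using continuity, we see that $\delta(u,\eta)=\delta(u,S)$ for all $\eta\not\subset\{u\}$. Since $\delta(u,\emptyset)\ge\delta(u,S)$, this gives (1.8). ∎

To study one birth rate, we must keep the other rates out of the derivative. This can be done with events that no single birth can create.

**Lemma 4.2.** *Assume (1.8). Let $I,J$ be disjoint two point subsets of $S-u$. Suppose that under $\mu$ we have $\eta(u)=0$, $\eta\equiv\xi_1$ on $I$ and $\eta\equiv\xi_2$ on $J$, where $\xi_1,\xi_2$ are independent fair coins. If $\mu S(t)$ is downward FKG for all $t$, then*
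$$\sum_{a,b\in\{0,1\}}(-1)^{a+b}\,\mathbb E\big[\beta(u,\eta)\mid\xi_1=a,\ \xi_2=b\big]\le0.\tag{4.3}$$

*Proof.* Use Lemma 2.2 with $H=1-\eta(u)$, $f=1_{\{I\subset\eta\}}$ and $g=1_{\{J\subset\eta\}}$. Starting from the support of $\mu$, a single birth changes neither $f$ nor $g$. A death at $x\in I$ is possible only if $f=1$. The other site of $I$ is then occupied, so the rate is $d(x)$. The same holds for $J$. Therefore
$$0\le\mu(\mathcal L(H\bar f\bar g))=-\mu\big(\beta(u,\cdot)\bar f\bar g\big)-\sum_{x\in I}d(x)\,\mu(f\bar g)-\sum_{x\in J}d(x)\,\mu(g\bar f).$$
Both sums vanish, because $f$ and $g$ are independent. What remains is (4.3). ∎

The sufficiency statements in Theorems 1.9 and 1.10 can be proved together.

**Proposition 4.4.** *Assume (1.8). If the birth rates are additive, then downward FKG is preserved. If they are increasing and submodular, then DCA is preserved.*

*Proof.* For finite $S$, the generator is the sum of one covered by Theorem 1.6 and nonnegative multiples of those in Lemma 2.3. So Fact 3 applies.

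For infinite $S$, take finite sets $\Lambda_n\uparrow S$. Consider the system on $\Lambda_n$ with rates $\beta(x,\eta)$ and $d(x)$, for $\eta\subset\Lambda_n$, started from the projection of $\mu$. It satisfies the same hypotheses. Its distribution at time $t$ converges to $\mu S(t)$ by the Trotter–Kurtz theorem (Liggett (1985), Chapter I, Section 3). Now use Fact 2. ∎

For a fixed site $u$, write $\omega(w)=\sup_\eta|\beta(u,\eta+w)-\beta(u,\eta)|$. This vanishes at idle sites, and is summable in $w$ by (1.3).

*Proof of Theorem 1.10.* By (1.2), (a) implies (b). By Proposition 4.4, (c) implies (a). Assume (b). In view of Proposition 4.1, it remains to show that each $\phi=\beta(u,\cdot)$ is submodular. By continuity, it is enough to prove
$$\phi(\gamma+x+y)-\phi(\gamma+x)-\phi(\gamma+y)+\phi(\gamma)\le0\tag{4.5}$$
for distinct $x,y\notin\gamma$. This is trivial if $x$ or $y$ is idle or equal to $u$.

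Otherwise, for any $\epsilon>0$ there are two distinct sites $w,w'\notin\{x,y,u\}$ at which $\omega\le\epsilon$. Apply Lemma 4.2 with $I=\{x,w\}$, $J=\{y,w'\}$, and $\eta=\gamma$ outside $I\cup J\cup\{u\}$. It shows that the left side of (4.5) is at most $8\epsilon$. Let $\epsilon\downarrow0$. ∎

## 5. Preservation of the downward FKG property

We first recall the standard test for additivity. For a continuous function $\phi$ and a finite nonempty set $T$, put
$$c(T)=-\sum_{C\subset T}(-1)^{|C|}\phi\big(C\cup(S\setminus T)\big).\tag{5.1}$$
Möbius inversion gives, for finite $K$,
$$\phi(S)-\phi(S\setminus K)=\sum_{\emptyset\ne T\subset K}c(T).\tag{5.2}$$
If every $c(T)$ is nonnegative, let $K\uparrow S\setminus\eta$ to get $\phi(S)-\phi(\eta)=\sum_{T\cap\eta=\emptyset}c(T)$. Subtracting this from the case $\eta=\emptyset$ gives (1.5). For finite $S$, every function has a unique representation (1.5) with real coefficients, and they are given by (5.1).

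*Proof of Theorem 1.9.* Sufficiency is contained in Proposition 4.4. Suppose that downward FKG is preserved. Then (1.8) holds by Proposition 4.1. Fix $u$ and $T$, and let $\phi=\beta(u,\cdot)$. We must show that $c(T)\ge0$. If $T$ contains $u$ or an idle site, the terms in (5.1) cancel in pairs, and $c(T)=0$.

Otherwise, given $\epsilon>0$, there are four sites outside $T+u$ at which $\omega\le\epsilon$. Split them into pairs $I$ and $J$. Take $(\xi_1,\xi_2,Z)$ as in Section 3, and define $\eta$ by
$$\eta\cap T=Z,\qquad\eta\equiv\xi_1\text{ on }I,\qquad\eta\equiv\xi_2\text{ on }J,\qquad\eta(u)=0,\qquad\eta\equiv1\text{ elsewhere}.$$
Duplicating coordinates and adjoining constant ones does not affect the downward FKG property. So the law of $\eta$ is downward FKG by Lemma 3.1, and Lemma 4.2 applies to it.

Let $\psi(C)=\phi(C\cup(S\setminus T))$. Since $|\phi(\eta)-\psi(Z)|\le4\epsilon$, inequality (4.3) gives
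$$\sigma_0(\psi)-2\sigma_1(\psi)+\sigma_2(\psi)\le16\epsilon.$$
The left side does not depend on $\epsilon$, $I$ or $J$, so it is nonpositive for every $s$. By (3.2) and (5.1), it equals $-s\,c(T)+O(s^2)$. Letting $s\downarrow0$ gives $c(T)\ge0$. ∎

In the example on $\mathbb Z^d$ in the introduction, (5.1) gives $c(T)=2-2d$ when $T$ is the set of all neighbors of $u$. So that birth rate is submodular, but is not additive for $d\ge2$.

## 6. The case of four sites

On at most four sites, Lemma 2.5(b) can be strengthened as follows.

**Proposition 6.1.** *Let $|S|\le4$, and let $F,G$ be critical for a strictly positive downward FKG measure $\mu$. Then $\nu(\phi)\le0$ for every increasing submodular $\phi$.*

*Proof.* By adjoining independent fair coins, we may assume that $S=\{1,2,3,4\}$. Strict positivity and the coupling $P\cup Q\subset R$ show that
$$\text{each member of }F\cap G\text{ strictly contains a member of }F\setminus G\text{ and a member of }G\setminus F.\tag{6.2}$$
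In particular, if $\{x\}\in F$, then no minimal member of $G$ contains $x$, so $G$ does not depend on $\eta(x)$. The same holds with $F$ and $G$ exchanged.

*Case 1. At most one of $F,G$ contains a singleton.* Put
$$\psi(\eta)=\phi(\eta)-\sum_x[\phi(S)-\phi(S-x)]\,\eta(x).$$
This function is submodular. It is increasing, since the increments of $\phi$ at $x$ are at least $\phi(S)-\phi(S-x)$. It equals $\psi(S)$ on all sets of size three. By Lemma 2.5(b), $\nu(\phi)\le\nu(\psi)$.

Couple so that $O\subset P\cap Q$. The sets $P\in F\setminus G$ and $Q\in G\setminus F$ are incomparable, and they are not both singletons. Hence $|P\cup Q|\ge3$, and
$$\psi(P)+\psi(Q)\ge\psi(P\cup Q)+\psi(P\cap Q)\ge\psi(S)+\psi(O)\ge\psi(R)+\psi(O).$$
Taking expectations gives $\nu(\psi)\le0$.

In the remaining cases, we may assume that $\{1\}\in F$ and $\{2\}\in G$.

*Case 2. $\{3,4\}\in F\cap G$.* By (6.2), after relabeling, $\{3\}\in F$ and $\{4\}\in G$. Then $F$ depends only on sites 1 and 3, and $G$ only on sites 2 and 4. So
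$$F=\{\eta\cap\{1,3\}\ne\emptyset\},\qquad G=\{\eta\cap\{2,4\}\neq\emptyset\}.$$
It follows that $O=\emptyset$, $P\subset\{1,3\}$ and $Q\subset\{2,4\}$.

Couple so that $P\cup Q\subset R$. Lemma 2.5(b), applied to the function $|\eta|$, gives $\mathbb E|R|\le\mathbb E|P|+\mathbb E|Q|=\mathbb E|P\cup Q|$. So $R=P\cup Q$ almost surely. Also $O=P\cap Q$, and $\nu(\phi)\le0$ follows from submodularity.

*Case 3. $\{3,4\}\notin F\cap G$.* By symmetry, assume that $\{3,4\}\notin F$. Since $F$ does not depend on $\eta(2)$, it does not contain $Y=\{2,3,4\}$. Hence $F=\{\eta:1\in\eta\}$.

Write $\phi=\phi_1-\chi$, where $\phi_1(\eta)=\phi(\eta\cup\{1\})$. The function $\chi$ is decreasing and vanishes on $F$. So by Lemma 2.5(a),
$$\nu(\chi)=\rho_{00}(\chi)-\rho_{01}(\chi)\ge0.$$

Expand $\phi_1$, which depends only on the sites in $Y$, in the form (1.5). Monotonicity gives $c(\{x\})\ge0$. For $Y=\{x,y,z\}$, submodularity at the sets $\{x,z\},\{y,z\}$ gives $c(\{x,y\})\ge0$. Submodularity at $\{x\},\{y\}$ gives $c(\{x,y\})+c(Y)\ge0$.

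Let $U=\{\eta\supset Y\}$ and $\lambda=\max(0,-c(Y))$. Since
$$1_U=\sum_{\emptyset\ne T\subset Y}(-1)^{|T|+1}1_{\{\eta\cap T\ne\emptyset\}},$$
the function $\phi_1+\lambda1_U$ is additive. Therefore $\nu(\phi_1)\le-\lambda\nu(U)$. Finally $U\subset G$, so $\nu(U)=\rho_{11}(U)-\rho_{01}(U)\ge0$. Thus $\nu(\phi)=\nu(\phi_1)-\nu(\chi)\le0$. ∎

*Proof of Theorem 1.7 for $|S|\le4$.* Let $h$ be as in the definition of DCA. Then $\phi=-\log h$ is increasing and submodular. Let $M$ be multiplication by $-\phi$. By (2.4), the left side of (2.7) is $-\mu(H)\kappa\,\nu(\phi)$, where $\nu$ is formed from $\mu_A$. This is nonnegative by Proposition 6.1.

Lemma 2.6 now shows that $\mu e^M=h\mu$ is downward FKG whenever $\mu$ is. In particular, it is associated. ∎

## 7. Systems with few idle sites

We begin with a lower bound for (2.7). Let $S$ be finite, and consider a system with increasing birth rates and no deaths. Let $\mu,A,H,F,G$ be as in Lemma 2.6. Form $\rho_{ab}$ and $\nu$ from $\mu_A$, and couple so that $O\subset P\cap Q$.

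For $\eta\subset A$ with $\eta\notin F$, let $\Pi_F(\eta)=\{x\in A:\eta+x\in F\}$. Define $\Pi_G$ in the same way, and put
$$\Gamma=\mathbb E\sum_{x\in\Pi_F(Q)}[\beta(x,Q)-\beta(x,O)]+\mathbb E\sum_{x\in\Pi_G(P)}[\beta(x,P)-\beta(x,O)].$$
All the summands are nonnegative.

**Lemma 7.1.** *In this setting,*
$$\frac{\mu(\mathcal L(H\bar f\bar g))}{\mu(H)\kappa}\ge\Gamma-\sum_{x\notin A}\nu(\beta(x,\cdot)).\tag{7.2}$$
*Moreover, if $Y\subset A$ and $|A\setminus Y|\le3$, then at least one of the following holds:*

*(i) $\Pi_F(\zeta)\ne\emptyset$ for every $\zeta\in G\setminus F$ that contains $Y$;*

*(ii) $\Pi_G(\eta)\ne\emptyset$ for every $\eta\in F\setminus G$ that contains $Y$.*

*Proof.* Let $r_F(\eta)=\sum_{x\in\Pi_F(\eta)}\beta(x,\eta)$ for $\eta\notin F$, and let $r_F=0$ on $F$. Define $r_G$ similarly.

Since there are no deaths, $\mathcal L(H\bar f\bar g)$ vanishes off $\{\eta\subset A\}$. On that set, dropping the nonnegative product of the increments of $f$ and $g$ gives
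$$\mathcal L(H\bar f\bar g)\ge\bar g\,r_F+\bar f\,r_G-\bar f\bar g\sum_{x\notin A}\beta(x,\cdot).$$
By independence, $\mu_A(\bar g\,r_F)=(\kappa/p)\,\mathbb E[r_F(Q)-r_F(O)]$. Since $\Pi_F(O)\subset\Pi_F(Q)$ and $p<1$, this is at least $\kappa$ times the first term of $\Gamma$. The term $\bar f\,r_G$ is handled in the same way, and the last term by (2.4). This proves (7.2).

Suppose that (i) fails at $\zeta$ and (ii) fails at $\eta$. Since $\eta\cup\zeta\in F\cap G$, each of $\eta\setminus\zeta$ and $\zeta\setminus\eta$ has at least two points. These are disjoint subsets of $A\setminus Y$, which is impossible. ∎

In both examples below there are no deaths, and every birth rate is additive except for $\phi=\beta(u,\cdot)$, which is increasing. By (7.2) and Lemmas 2.5(b) and 2.6, downward FKG is preserved provided that
$$\nu(\phi)\le\Gamma\quad\text{whenever }u\notin A.\tag{7.3}$$

*Proof of Theorem 1.11(a).* Let $V=\{1,2,3\}$ and $S=V+u$. Take
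$$\beta(x,\eta)=|\eta\cap(V-x)|\quad(x\in V),\qquad\phi(\eta)=\eta(1)\eta(2).$$
Site $u$ is idle for the first three rates, and site 3 is idle for $\phi$. The function $\phi$ is not submodular.

If $A\subset V$, apply Lemma 7.1 with $Y=\emptyset$. By symmetry, we may assume that (i) holds, so that $\Pi_F(Q)$ is always nonempty. Since $O$ is a proper subset of $Q$, each $x\in\Pi_F(Q)$ satisfies $\beta(x,Q)-\beta(x,O)\ge1$. So $\Gamma\ge1$. On the other hand, Lemma 2.5(a) gives $\nu(\phi)\le\rho_{11}(\phi)-\rho_{01}(\phi)\le1$.

This proves (7.3). By Theorem 1.7, DCA is preserved as well. ∎

*Proof of Theorem 1.11(b).* Let $S$ be the disjoint union of $Y$, $W$ and $\{u\}$, with $|Y|=|W|=3$. Take
$$\beta(y,\cdot)=0\quad(y\in Y),\qquad\beta(w,\eta)=|\eta\cap Y|\quad(w\in W),\qquad\phi(\eta)=\min(|\eta\cap Y|,2).$$
Each rate has at least three idle sites. By (5.1), $\phi$ has $c(Y)=-1$, so it is not additive.

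With $U=\{\eta\supset Y\}$, we have $\phi=|\eta\cap Y|-1_U$. So $\nu(\phi)\le-\nu(U)$ by Lemma 2.5(b). If $Y\not\subset A$, then $\nu(U)=0$ and (7.3) holds.

Suppose that $Y\subset A\subset Y\cup W$. By symmetry, assume that alternative (i) of Lemma 7.1 holds. On the event $\{Q\in U,\ O\notin U\}$, the set $\Pi_F(Q)$ is nonempty. Its elements $w$ lie in $W$, and satisfy $\beta(w,Q)-\beta(w,O)\ge1$. Hence
$$\Gamma\ge\mathbb P(Q\in U,\ O\notin U)=\rho_{01}(U)-\rho_{00}(U)\ge-\nu(U).$$
The last step uses $\rho_{11}(U)\ge\rho_{10}(U)$. This proves (7.3). ∎

*Proof of Proposition 1.12.* By Proposition 4.1, we may assume that the system is attractive and satisfies (1.8).

Let $A=\{x,y\}$, $H=1-\eta(u)$, $f=\eta(x)$ and $g=\eta(y)$. Suppose that $f$ and $g$ are independent under $\mu_A$, with means $p,q\in(0,1)$. Write $\Delta$ for the left side of (1.13). Collecting the contributions of the flips at $x$, the flips at $y$, and the birth at $u$ gives
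$$\mu(\mathcal L(H\bar f\bar g))=\mu(H)\kappa\left[\frac{b(x,y)}p+\frac{e(x)}{1-p}+\frac{b(y,x)}q+\frac{e(y)}{1-q}-\Delta\right]+N.$$
Here $N$ is the contribution of the death at $u$:
$$N=d(u)\,\mu\big(\eta(u)\bar f\bar g\big)+e(u)\,pq\,\mu(\{u\}).$$
We have $\inf_{0<p<1}[b/p+e/(1-p)]=(\sqrt b+\sqrt e)^2$. So the expression in brackets is nonnegative for all $p,q$ if and only if (1.13) holds.

For necessity, apply Lemma 2.2 to product measures with $\eta(u)=0$. For these measures, $N=0$.

For sufficiency, we check (2.7). When $A=S$, it follows from Theorem 1.4 and Lemma 2.2. When $|A|\le1$, there are no critical pairs. When $|A|=2$, the only critical pair is the one above, up to order, because all other pairs of nontrivial increasing events are nested.

It remains to see that $N\ge0$ when $\mu$ is downward FKG. Since $\mu(H\bar f\bar g)=0$,
$$\mu\big(\eta(u)\bar f\bar g\big)=\mu(\bar f\bar g)=\operatorname{cov}_\mu(f,g)+(\mu(f)-p)(\mu(g)-q).$$
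Association of $\mu$ shows that the covariance is nonnegative, and that $\mu(f)\ge p$ and $\mu(g)\ge q$. So $N\ge0$, and Lemma 2.6 applies. ∎
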